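\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\H}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\GG}{\overline G}
\newcommand{\HH}{\overline H}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Generalised Hecke algebras as corners: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landstad and Larsen realised the generalised Hecke algebra
$\H_\sigma(G,H)$, for a Hecke pair $(G,H)$ and a finite-dimensional
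unitary representation $\sigma$ with finite range, as a corner in the
matrix-valued group algebra of a Schlichting completion. We give a
simpler proof, in which only one function has to be extended to the
completion, namely the identity element of $\H_\sigma(G,H)$. All other
elements are finite combinations of its translates, and the involutions
agree because both are isometric. The identity element is a matrix
coefficient of the induced representation, which gives a quick
construction of the completion and makes the assumption of finite range
unnecessary. We also deduce the Morita-Rieffel equivalence of the
resulting $C^*$-completion with an ideal in a group $C^*$-algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a subgroup of a group $G$, and assume that $(G,H)$ is a
\emph{Hecke pair}: each double coset $HxH$ is the union of a finite
number $L(x)$ of left cosets. A unitary representation $\sigma$ of $H$ on
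a finite-dimensional Hilbert space $V$ gives rise to a convolution
algebra $\H_\sigma(G,H)$, the \emph{generalised Hecke algebra}. Its
elements are the functions $f:G\to\B(V)$ that vanish outside finitely
many double cosets and obey the rule
\[
f(hxk)=\sigma(h)f(x)\sigma(k)\qquad(h,k\in H,\ x\in G).
\]
The purpose of this note is to simplify the proof that this algebra is a
corner in the convolution algebra of a locally compact group.

For trivial $\sigma$, operator algebraists took up these algebras after
the work of Bost and Connes \cite{BC}. The corner picture in that case is
due to Tzanev \cite{T}, who used an idea of Schlichting \cite{Sch}. It
was developed by Kaliszewski, Landstad and Quigg \cite{KLQ}, and Laca,
Larsen and Neshveyev observed that other completions serve as well as
Schlichting's \cite[Definition 2.1 and Lemma 2.3]{LLN}. For
finite-dimensional $\sigma$, Curtis \cite{Cu} constructed a completion
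and showed that the associated Hecke von Neumann algebra is a corner.
Schlichting completions are also used for algebras twisted by a character
in \cite{He}.

The result we are concerned with is the main theorem of Landstad and
Larsen \cite[Theorem 2.8]{LL}. Suppose that $\sigma(H)$ is finite and
that $\ker\sigma$ contains no non-trivial normal subgroup of $G$. Let
$G_\sigma$ be the Schlichting completion of $(G,\ker\sigma)$ and
$H_\sigma$ the closure of $H$. The theorem says that
$p_\sigma=\chi_{H_\sigma}\sigma$ is a self-adjoint projection, and that
there are $*$-isomorphisms
\begin{gather*}
p_\sigma C_c(G_\sigma,\B(V))p_\sigma=\H_\sigma(G_\sigma,H_\sigma)
\cong\H_\sigma(G,H),\\
p_\sigma L^1(G_\sigma,\B(V))p_\sigma\cong l^1(G,H,\sigma).
\end{gather*}
The proof in \cite{LL} transfers the structure from $G$ to $G_\sigma$
piece by piece. It extends $\sigma$, matches the double cosets by
adapting \cite[Proposition 3.9]{KLQ}, and extends each element of the
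algebra by continuity in the Hecke topology. For the involution it
compares indices in the two groups and quotes Schlichting's formula for
the modular function.

We replace these steps by two observations. Let $\varepsilon$ be the
identity element of $\H_\sigma(G,H)$. First, the equation
$f=f*\varepsilon$ writes every $f$ as a finite combination of left
translates of $\varepsilon$. So once $\varepsilon$ has been extended, the
same formula extends the whole algebra. Second, on each double coset the
two involutions differ by a positive scalar, and this scalar is $1$
because both involutions are isometric. The resulting proof uses neither
the finite range of $\sigma$ nor the condition on its kernel.

Some ingredients are not new. Turning an integral into a sum over open
cosets is the standard calculation in this subject, and translates of the
projection are used as spanning sets in \cite[\S4]{KLQ} and
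\cite[\S6]{LL}. The description of the Schlichting completion as a
closure in a unitary group is mentioned for trivial $\sigma$ in
\cite[\S3]{KLQ}; see also \cite[Lemma 4.1]{LL}. Completions for
representations with infinite range go back to \cite{Cu}.

The note is arranged as follows. Section~\ref{sec:completions} defines
completions by the requirement that $\varepsilon$ extends.
Section~\ref{sec:corner} proves the corner theorem for every completion,
and \cite[Theorem 2.8]{LL} is Corollary~\ref{cor:LL}. In
Section~\ref{sec:induced} we construct a completion from the induced
representation. This includes a proof of the existence of the Schlichting
completion, so no result from the papers above is needed. The last two
sections contain consequences: the Morita-Rieffel equivalence and the
non-fullness of the projection from \cite[\S5]{LL}, and two applications.

\smallskip
\noindent\textbf{Conventions.}
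A sum over $y\in G/H$ is taken over one representative of each left
coset. Topological groups are Hausdorff, $V\neq0$, and $\B(V)$ has the
operator norm. On a locally compact group with left Haar measure $du$ and
modular function $\Delta$, the operations on $\B(V)$-valued functions are
\[
F_1*F_2(v)=\int F_1(u)F_2(u\inv v)\,du,\qquad
F^*(u)=\Delta(u\inv)F(u\inv)^*.
\]
Recall that $\|F^*\|_1=\|F\|_1$, and that $\Delta$ is trivial on compact
subgroups. Given a homomorphism $\phi:G\to\GG$, not necessarily
injective, we write $F|_G$ for $F\circ\phi$, and we write $x$ for
$\phi(x)$ inside products and arguments. References to \cite{KLQ, LLN,
LL} follow the numbering of the arXiv versions.

\section{Hecke triples and their completions}\label{sec:completions}

Throughout, $(G,H)$ is a Hecke pair and $\sigma$ is a unitary
representation of $H$ on a finite-dimensional space $V$, with no
restriction on its range. The function $\varepsilon:G\to\B(V)$ equals
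$\sigma$ on $H$ and vanishes elsewhere.

\begin{lem}\label{lem:cosets}
Let $\phi:G\to\GG$ be a homomorphism with dense range into a topological
group, and let $\HH$ be the closure of $\phi(H)$. Suppose that
$p:\GG\to\B(V)$ is continuous and $p|_G=\varepsilon$.

\smallskip
\textnormal{(a)} The subgroup $\HH$ is open and equals
$\{u\mid p(u)\neq0\}$, and $\GG$ is the disjoint union of the cosets
$y\HH$ for $y\in G/H$.

\smallskip
\textnormal{(b)} Suppose that $\HH$ is compact, so that $\GG$ is locally
compact, and give $\HH$ measure $1$. Let $\psi$ be a continuous compactly
supported function on $\GG$, with scalar or matrix values, such that
$\psi|_G$ is constant on left cosets of $H$. Then $\psi|_G$ vanishes
outside finitely many of these cosets, and
\[
\int\psi(u)\,du=\sum_{y\in G/H}\psi(y).
\]
\end{lem}

\begin{proof}
The continuous function $\|p(\cdot)\|$ takes only the values $0$ and $1$
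on a dense set, hence everywhere. So $\{p\neq0\}$ is open and closed. Its
preimage in $G$ is $H$, so by density it equals $\HH$. Every left coset
of $\HH$ is open and therefore meets $\phi(G)$. Since $\phi\inv(\HH)=H$,
this proves (a). In (b), $\psi$ is constant on each $y\HH$ by continuity.
These cosets have measure $1$, and a compact set meets only finitely many
of them.
\end{proof}

\begin{defn}\label{def:completion}
A \emph{completion} of $(G,H,\sigma)$ is a locally compact group $\GG$
together with a homomorphism $\phi:G\to\GG$ with dense range, such that
$\varepsilon=p|_G$ for some $p\in C_c(\GG,\B(V))$. We always normalise
the Haar measure so that the compact open subgroup $\HH$ has measure $1$.
\end{defn}

By continuity, $p$ restricts to a unitary representation of $\HH$. This
is the unique continuous extension of $\sigma$, and if we give it the
same name then $p=\chi_{\HH}\,\sigma$.

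\begin{ex}\label{ex:Schlichting}
Suppose that $\sigma(H)$ is finite, and put $K=\ker\sigma$ and $X=G/K$.
The \emph{Schlichting completion} $G_\sigma$ is the closure of the image
of $G$ in the space $X^X$ of self-maps of the discrete set $X$, with the
topology of pointwise convergence. It is a locally compact group of
permutations in which the stabiliser $K_\sigma$ of the point $K$ is
compact and open; see \cite[Proposition 2.6]{KLQ}, or
Proposition~\ref{prop:Schlichting} below for a proof.

Now $\varepsilon$ may be regarded as a function on $X$, and its support
$H/K$ is finite. Hence $p_\sigma(u):=\varepsilon(u\cdot K)$ is continuous
on $G_\sigma$, vanishes outside finitely many cosets of $K_\sigma$, and
restricts to $\varepsilon$. Thus $G_\sigma$ is a completion in our sense.
Here $\HH=H_\sigma$, and $p_\sigma=\chi_{H_\sigma}\sigma$ is the function
used in \cite{LL}.
\end{ex}

\section{The generalised Hecke algebra as a corner}\label{sec:corner}

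We recall the structure of $\H:=\H_\sigma(G,H)$. Put
$\Delta_H(x)=L(x)/L(x\inv)$, which depends only on $HxH$. The product and
involution are
\[
f*g(x)=\sum_{y\in G/H}f(y)g(y\inv x),\qquad
f^*(x)=\Delta_H(x\inv)f(x\inv)^*,
\]
and $\varepsilon=\varepsilon^*$ is the identity element. The completion
of $\H$ in the norm $\|f\|_1=\sum_{y\in G/H}\|f(y)\|$ is denoted by
$l^1(G,H,\sigma)$. If $f$ is supported on one double coset $HxH$, then
\begin{equation}\label{eq:norm}
\|f^*\|_1=L(x\inv)\Delta_H(x)\|f(x)\|=L(x)\|f(x)\|=\|f\|_1.
\end{equation}

\begin{rem}\label{rem:Delta}
In \cite{LL}, where $K=\ker\sigma$ has finite index in $H$, the
involution is written with $\Delta_K$ in place of $\Delta_H$. These are
the same function. Indeed, with $S_x=S\cap xSx\inv$ we have
$[H:K][K:K_x]=[H:H_x][H_x:K_x]$. The last factor is finite, and
conjugation shows that it is the same for $x$ and $x\inv$. Now divide the
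identity for $x$ by the identity for $x\inv$.
\end{rem}

\begin{thm}\label{thm:corner}
Let $\GG$ be a completion of $(G,H,\sigma)$, and put
$\A=C_c(\GG,\B(V))$. Then $p$ is a self-adjoint projection in $\A$, and
$F\mapsto F|_G$ is an isometric $*$-isomorphism of $p\A p$ onto
$\H_\sigma(G,H)$. It extends to an isometric $*$-isomorphism of
$pL^1(\GG,\B(V))p$ onto $l^1(G,H,\sigma)$.
\end{thm}

\begin{proof}
Let $\E=\{F\in\A\mid F|_G\in\H\}$. Restriction $\E\to\H$ is injective by
density. It is also surjective: for $f\in\H$, the finite sum
\begin{equation}\label{eq:extension}
F(u)=\sum_{y\in G/H}f(y)\,p(y\inv u)
\end{equation}
lies in $\A$, and $F|_G=f*\varepsilon=f$.

Let $F_1,F_2\in\E$ have restrictions $f_1,f_2$, and let $x\in G$.
Lemma~\ref{lem:cosets}(b) applies to the functions
$u\mapsto F_1(u)F_2(u\inv x)$ and $u\mapsto\|F_1(u)\|$, and gives
\[
(F_1*F_2)|_G=f_1*f_2,\qquad \|F_1\|_1=\|f_1\|_1.
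\]
So $\E$ is a subalgebra of $\A$, and restriction is an isometric algebra
isomorphism of $\E$ onto $\H$. In particular $p$ is the identity element
of $\E$, whence $p*p=p$ and $\E\subseteq p\A p$.

For the opposite inclusion, note that $p(hu)=\sigma(h)p(u)$ and
$p(uh)=p(u)\sigma(h)$ for $h\in H$ and $u\in\GG$, by density. The
formulas
\[
p*F(v)=\int p(vu)F(u\inv)\,du,\qquad F*p(v)=\int F(u)p(u\inv v)\,du
\]
show that the first rule is inherited by $p\A$ and the second by $\A p$.
Thus each $F\in p\A p$ obeys both rules. Its restriction vanishes outside
finitely many cosets, by Lemma~\ref{lem:cosets}(b) applied to
$\|F(\cdot)\|$. Hence $\E=p\A p$.

To compare the involutions it suffices, by linearity, to consider
$F\in\E$ such that $f=F|_G$ is non-zero and supported on one double coset
$HxH$. Since $\Delta$ is trivial on $\HH$, we have $F^*|_G=cf^*$ with
$c=\Delta(x)/\Delta_H(x)>0$. So $F^*\in\E$, and \eqref{eq:norm} gives
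\[
c\|f^*\|_1=\|F^*\|_1=\|F\|_1=\|f\|_1=\|f^*\|_1.
\]
Therefore $c=1$, and restriction preserves adjoints. In particular
$p^*=p$.

Finally, $F\mapsto p*F*p$ is a bounded idempotent map on
$L^1(\GG,\B(V))$. Its range is therefore closed and contains $p\A p$ as a
dense subspace. The last assertion follows on completing both sides.
\end{proof}

\begin{cor}[{\cite[Theorem 2.8]{LL}}]\label{cor:LL}
Suppose that $\sigma(H)$ is finite. Let $G_\sigma$ be the Schlichting
completion, with Haar measure normalised on $H_\sigma$. Then
$p_\sigma=\chi_{H_\sigma}\sigma$ is a self-adjoint projection in
$C_c(G_\sigma,\B(V))$, and
\[
p_\sigma C_c(G_\sigma,\B(V))p_\sigma=\H_\sigma(G_\sigma,H_\sigma)
\cong\H_\sigma(G,H)
\]
as $*$-algebras. Moreover,
$p_\sigma L^1(G_\sigma,\B(V))p_\sigma\cong l^1(G,H,\sigma)$ as Banach
$*$-algebras.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:corner} to Example~\ref{ex:Schlichting}. For the
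equality, note that $(G_\sigma,H_\sigma)$ is a Hecke pair because
$H_\sigma$ is compact and open. The identity map makes $G_\sigma$ a
completion of $(G_\sigma,H_\sigma,\sigma)$, with the same function
$p_\sigma$, and the theorem applies to this completion too.
\end{proof}

\section{Completions from induced representations}\label{sec:induced}

Let $\lambda=\Ind_H^G\sigma$ act on the Hilbert space $W$. Thus there is
an isometry $J:V\to W$ such that $\lambda(h)J=J\sigma(h)$ for $h\in H$,
and $W$ is the orthogonal sum of the subspaces $\lambda(y)JV$ for
$y\in G/H$. It follows that
\begin{equation}\label{eq:coefficient}
\varepsilon(x)=J^*\lambda(x)J\qquad(x\in G).
\end{equation}
The unitary group $U(W)$ is a topological group in the strong operator
topology. Let $G_\lambda$ be the closure of $\lambda(G)$ in $U(W)$.

\begin{prop}\label{prop:existence}
The group $G_\lambda$ is a completion of $(G,H,\sigma)$. Consequently
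$\H_\sigma(G,H)$ is a corner as in Theorem~\ref{thm:corner} for every
finite-dimensional unitary representation $\sigma$.
\end{prop}

\begin{proof}
The function $p(u)=J^*uJ$ is continuous on $G_\lambda$, and it restricts
to $\varepsilon$ by \eqref{eq:coefficient}. By Lemma~\ref{lem:cosets}(a),
it only remains to show that $\lambda(H)$ has compact closure. For each
double coset $D$, the subspace $W_D=\bigoplus_{y\in D/H}\lambda(y)JV$ is
$H$-invariant and finite-dimensional, and $W=\bigoplus_DW_D$. So
$\lambda(H)$ lies in the subgroup $\prod_DU(W_D)$ of $U(W)$. On this
subgroup the strong topology is the product topology, so it is compact by
Tychonoff's theorem.
\end{proof}

The last step is a Hilbert space form of the compactness argument in
\cite[Proposition 2.6]{KLQ}. We now check that for finite range we have
constructed the usual group. This proves the facts recalled in
Example~\ref{ex:Schlichting}, which have not been used in this section.

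\begin{prop}\label{prop:Schlichting}
Suppose that $\sigma(H)$ is finite, and put $K=\ker\sigma$ and $X=G/K$.
Then $G_\lambda$ acts faithfully on $X$, extending the action of $G$, and
the stabiliser of $K$ is compact and open. This action identifies
$G_\lambda$ homeomorphically with the closure $G_\sigma$ of the image of
$G$ in $X^X$.
\end{prop}

\begin{proof}
The norm $\|\lambda(x)J-J\|$ equals $\|\sigma(x)-1\|$ if $x\in H$, and
$\sqrt2$ otherwise. It thus takes finitely many values and vanishes
exactly on $K$. So $xK\mapsto\lambda(x)J$ identifies $X$ with a uniformly
discrete, hence closed, subset of $\B(V,W)$. By continuity this subset is
invariant under $G_\lambda$. The ranges of its elements span a dense
subspace of $W$. Hence the action of $G_\lambda$ is faithful, and strong
convergence in $G_\lambda$ is the same as pointwise convergence on $X$.

The stabiliser $S$ of $J$ is an open subgroup contained in the compact
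set $\{p\neq0\}$, so it is compact. The open sets
$\{\theta\in X^X\mid\theta(J)=T\}$, for $T\in X$, cover $X^X$, and each
meets $G_\lambda$ in a coset of $S$. Therefore $G_\lambda$ is closed in
$X^X$, and it contains the image of $G$ as a dense subset.
\end{proof}

\section{$C^*$-completions}\label{sec:Cstar}

Let $\GG$ be a completion, and choose an orthonormal basis of $V$, where
$\dim V=n$. Then $C_c(\GG,\B(V))$ is a dense $*$-subalgebra of
$A=M_n(C^*(\GG))$. By Theorem~\ref{thm:corner}, $pAp$ is a
$C^*$-completion of $\H_\sigma(G,H)$.

We use two standard facts, see \cite[Chapter 3]{RW}. If $q$ is a
projection in a $C^*$-algebra $C$, then $qCq$ is Morita-Rieffel
equivalent to the ideal $\overline{CqC}$. Also, $M_n(C)$ is
Morita-Rieffel equivalent to $C$.

\begin{cor}\label{cor:Morita}
Let $I$ be the closed ideal of $C^*(\GG)$ generated by the function
$t(u)=\Tr p(u)$. Then $\overline{ApA}=M_n(I)$, and $pAp$ is
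Morita-Rieffel equivalent to $I$. If $\sigma$ has no non-zero invariant
vector, then $I$ is proper, so $p$ is not full.
\end{cor}

\begin{proof}
We have $\overline{ApA}=M_n(I')$, where $I'$ is the closed ideal
generated by the entries $p_{ij}$ of $p$. From $p=p^*p$ we get
$t=\sum_{i,j}p_{ij}^*p_{ij}$. So a representation of $C^*(\GG)$
annihilates $t$ exactly when it annihilates every $p_{ij}$, and $I=I'$.
The two facts above now give the equivalence.

The trivial representation of $\GG$ sends $t$ to the trace of
$\int_{\HH}\sigma(u)\,du$, which is the projection onto the invariant
vectors in $V$. If this projection is zero, then $I$ lies in the kernel
of the trivial representation.
\end{proof}

\begin{rem}
Taking $G=\GG$ and $\sigma$ irreducible gives \cite[Theorem 5.1]{LL}, a
result which is traced there to Rieffel and Fell. Taking $n=1$ and
$\sigma\neq1$ gives the non-fullness in \cite[Proposition 5.4]{LL}. For
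reducible $\sigma$, non-triviality alone does not suffice. If $G=H$ has
order two and $\sigma$ is the regular representation, then $t$ is the
identity of $C^*(G)$, and $p$ is full.
\end{rem}

\section{Applications}\label{sec:applications}

Both examples use the freedom to choose the completion in
Theorem~\ref{thm:corner}.

\begin{ex}(Intermediate subgroups.)
Let $\GG$ be a completion, and let $B$ be a subgroup of $G$ containing
$H$. The closure $\overline B$ of $\phi(B)$ is a completion of
$(B,H,\sigma)$, as one sees by restricting $p$. If all elements of
$\H_\sigma(G,H)$ vanish outside $B$, then
\[
\H_\sigma(G,H)=\H_\sigma(B,H)\cong pC_c(\overline B,\B(V))p.
\]
For $\dim\sigma=1$ and $\GG=G_\sigma$ this is the isomorphism of
\cite[Proposition 3.5]{LL}. It makes no difference whether $\overline B$
is the Schlichting completion of $(B,\ker\sigma)$.
\end{ex}

\begin{ex}(One group for all $\sigma$.)
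Let $(\sigma_i)$ be a non-empty family of finite-dimensional unitary
representations of $H$, with completions $\GG_i$ and functions $p_i$. Let
$\GG$ be the closure of the diagonal image of $G$ in $\prod_i\GG_i$.
Composed with the $i$th coordinate map, $p_i$ is a continuous extension
to $\GG$ of the identity element of $\H_{\sigma_i}(G,H)$. By
Lemma~\ref{lem:cosets}(a), its support is the closure of the image of
$H$. This set is open, and it is compact because it lies in
$\prod_i\HH_i$. So $\GG$ is a completion for every $\sigma_i$, and
Corollary~\ref{cor:Morita} produces ideals in the single algebra
$C^*(\GG)$. In \cite[\S8]{LL} such a common group is found for the
characters of finite order of the Bost-Connes pair.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BC} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III
factors and phase transitions with spontaneous symmetry breaking in
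number theory}, Selecta Math. (N.S.) \textbf{1} (1995), 411--457.

\bibitem{Cu} R. Curtis, \emph{Hecke algebras associated with induced
representations}, C. R. Acad. Sci. Paris, Ser. I \textbf{334} (2002),
31--35.

\bibitem{He} Y. I. Hendel, \emph{On twisted Gelfand pairs through
commutativity of a Hecke algebra}, arXiv:1807.02843.

\bibitem{KLQ} S. Kaliszewski, M. B. Landstad and J. Quigg, \emph{Hecke
$C^*$-algebras, Schlichting completions, and Morita equivalence},
arXiv:math/0311222.

\bibitem{LLN} M. Laca, N. S. Larsen and S. Neshveyev, \emph{Hecke
algebras of semidirect products and the finite part of the
Connes-Marcolli $C^*$-algebra}, arXiv:math/0609316.

\bibitem{LL} M. B. Landstad and N. S. Larsen, \emph{Generalised Hecke
algebras and $C^*$-completions}, arXiv:math/0609386.

\bibitem{RW} I. Raeburn and D. P. Williams, \emph{Morita Equivalence and
Continuous-Trace $C^*$-Algebras}, Math. Surveys Monogr. 60, Amer. Math.
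Soc., 1998.

\bibitem{Sch} G. Schlichting, \emph{Operationen mit periodischen
Stabilisatoren}, Arch. Math. (Basel) \textbf{34} (1980), 97--99.

\bibitem{T} K. Tzanev, \emph{Hecke $C^*$-algebras and amenability},
J. Operator Theory \textbf{50} (2003), 169--178.

\end{thebibliography}

\end{document}
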